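\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\numberwithin{equation}{section}

\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\title{Short proofs for the $\Sigma$-invariants of wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Mendon\c{c}a's description of the Bieri-Neumann-Strebel invariant of restricted
permutational wreath products in about a page, starting from the definition of the invariant.
A version of the argument one dimension higher gives short proofs of his two theorems on
$\Sigma^2$. We also remove the assumption, made in one of them, that the basis group has
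infinite abelianization.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the invariants $\Sigma^1$ and $\Sigma^2$ of wreath products. These
invariants, due to Bieri, Neumann and Strebel \cite{BNS} and to Renz \cite{RenzThesis}, are sets
of classes $[\chi]$ of non-zero characters $\chi:\Gamma\to\mathbb{R}$, taken up to positive
multiples. They decide which subgroups above $[\Gamma,\Gamma]$ are finitely generated and which
are finitely presented. The definitions are recalled in Section \ref{background}.

Let $H\neq 1$ and $G$ be groups and let $X$ be a non-empty $G$-set. We write
\[ \Gamma = H\wr_X G = M\rtimes G, \qquad M=\bigoplus_{x\in X}H_x, \]
where $G$ permutes the copies $H_x$ of $H$. The stabilizers in $G$ of a point and of an ordered
pair are denoted by $G_x$ and $G_{(x,y)}$. Note that $G_x$ centralizes $H_x$. To a character
$\chi$ of $\Gamma$ we attach the $G$-invariant set
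\[ T=\{x\in X \mid \chi|_{H_x}\neq 0\}. \]

Strebel computed $\Sigma^1$ for regular wreath products \cite[Proposition C1.18]{Strebel}.
Bartholdi, Cornulier and Kochloukova treated the characters that vanish on $M$, under the
assumption that $H$ has infinite abelianization \cite[Theorem 8.1]{BCK}. The general answer is
the main theorem of Mendon\c{c}a's paper \cite{Mendonca}, and our first aim is a simple proof
of it.

\begin{thm}[Mendon\c{c}a]\label{thmA}
Suppose that $\Gamma=H\wr_X G$ is finitely generated, and let $\chi$ be a non-zero character of
$\Gamma$.
\begin{enumerate}
\item When $\chi|_M=0$, the class $[\chi]$ lies in $\Sigma^1(\Gamma)$ if and only if
$[\chi|_G]\in\Sigma^1(G)$ and $\chi$ is non-zero on every stabilizer $G_x$.
\item When $\chi|_M\neq 0$, the class $[\chi]$ lies in $\Sigma^1(\Gamma)$ if and only if one or
more of the following hold:
\begin{itemize}
\item[(a)] $|T|\geq 2$;
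\item[(b)] $[\chi|_{H_x}]\in\Sigma^1(H_x)$ for some $x\in T$;
\item[(c)] $\chi|_G\neq 0$.
\end{itemize}
\end{enumerate}
\end{thm}

The proof in \cite{Mendonca} obtains the sufficiency of these conditions from three different
sources: the homological theorem of \cite{BCK}, Renz's criterion \cite{Renz} and the direct
product formula. We use none of them. A single observation, Lemma \ref{lemK}, covers every case,
and it takes a few lines to prove from the definition of $\Sigma^1$.

The closest earlier tools are the ``connected and dominating'' lemma of Koban, McCammond and
Meier \cite[Lemma 1.9]{KMM} and Strebel's result on subnormal subgroups
\cite[Proposition C2.25]{Strebel}. Each of them yields some of the cases of Theorem \ref{thmA}.
The idea of spreading a property along commuting elements with non-zero $\chi$-value is taken
from this earlier work. Our subgroup $K$ plays the part of the stabilizer of an axis in
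\cite{KMM}, where the argument rests on Brown's description of $\Sigma^1$ by $\mathbb{R}$-trees
\cite{Brown}. For the necessity of the conditions we use the standard projection argument and a
shorter, geometric form of the argument in \cite[Section 3]{Mendonca}.

The other two theorems in the introduction of \cite{Mendonca} concern $\Sigma^2$, and the same
approach reaches them.

\begin{thm}[Mendon\c{c}a]\label{thmB}
If $\Gamma=H\wr_X G$ is finitely presented and $|T|\geq 3$, then $[\chi]\in\Sigma^2(\Gamma)$.
\end{thm}

The original proof builds a diagram for each type of defining relation and also uses a theorem of
Kochloukova. Ours needs no presentation of the wreath product: we show that a certain group
extension splits, by a Frattini argument. It is a non-abelian counterpart of the proof, by
Novikov homology, that Kochloukova and Mendon\c{c}a gave for the homological analogue
\cite[Corollary 1.6]{KM}. When $1\leq|T|\leq2$ the group is virtually a direct product; for those
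cases we refer to \cite[Section 6]{Mendonca}.

\begin{thm}\label{thmC}
Suppose that $\Gamma=H\wr_X G$ is finitely presented, and let $\chi$ be a non-zero character that
vanishes on $M$. Then $[\chi]\in\Sigma^2(\Gamma)$ if and only if
\begin{enumerate}
\item $[\chi|_G]\in\Sigma^2(G)$,
\item $[\chi|_{G_x}]\in\Sigma^1(G_x)$ for every $x\in X$, and
\item $\chi|_{G_{(x,y)}}\neq 0$ for every $(x,y)\in X^2$.
\end{enumerate}
\end{thm}

This is proved in \cite{Mendonca}, except that the necessity of (2) is obtained there only for
$H$ with infinite abelianization. We have not found the general case in the literature. For the
finiteness properties of $\Gamma$ itself, the corresponding assumption was weakened to $H$ being
infinite in \cite[Appendix A]{FKLZ}.

\section{Background on $\Sigma^1$ and $\Sigma^2$}\label{background}

Let $\Gamma$ be a group with a finite generating set $\cX$, and let $\chi$ be a non-zero
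character. We call $\chi(\gamma)$ the \emph{height} of $\gamma$ and, as in \cite{KMM}, we say
that $\gamma$ \emph{lives} if $\chi(\gamma)\neq0$. The Cayley graph $\Cay(\Gamma;\cX)$ has an
edge labeled $s$ from $\gamma$ to $\gamma s$ for each $s\in\cX^{\pm1}$. Let
$\Cay(\Gamma;\cX)_\chi$ be its full subgraph on
$\Gamma_\chi=\{\gamma\mid\chi(\gamma)\geq0\}$. By definition, $[\chi]\in\Sigma^1(\Gamma)$ if this
subgraph is connected. The choice of $\cX$ is irrelevant (see \cite{Strebel}).

Let $P\leq\Gamma$ be finitely generated with $[\chi|_P]\in\Sigma^1(P)$; this notation includes
the condition $\chi|_P\neq0$. Fix a finite generating set of $P$. Then:
\begin{equation}\label{path}
\parbox{0.82\textwidth}{any two elements $a,b$ of a coset $\gamma P$ are joined by a path, with
labels among the generators of $P$ and their inverses, of height at least
$\min\{\chi(a),\chi(b)\}$.}
\end{equation}
Indeed, if $\chi(a)\leq\chi(b)$, join $1$ to $a^{-1}b$ inside $P_\chi$ and translate by $a$.

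Now let $\cC$ be the Cayley complex of a finite presentation of $\Gamma$, and let $\cC_r$ be its
full subcomplex on the vertices of height at least $r$. By definition,
$[\chi]\in\Sigma^2(\Gamma)$ if $\cC_0$ is $1$-connected for some finite presentation. The
following standard reformulation applies to every finite presentation.

\begin{theorem}[\cite{RenzThesis}; see also {\cite[Theorem 4.4]{BHQ}}]\label{essential}
We have $[\chi]\in\Sigma^2(\Gamma)$ if and only if $[\chi]\in\Sigma^1(\Gamma)$ and for each $r$
there is $r'\geq r$ such that all loops in $\cC_{r'}$ are null-homotopic in $\cC_r$.
\end{theorem}

By translation, it is enough to verify the last condition for $r=0$.

Finally, we recall two facts from \cite{Cornulier}. If $H\wr_XG$ is finitely generated, then so
are $G$ and $H$, and $X$ has finitely many orbits. If $H\wr_XG$ is finitely presented, then so
are $G$ and $H$, and each $G_x$ is finitely generated.

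\section{The $\Sigma^1$-invariant of a wreath product}\label{sigma1}

We begin with an arbitrary group $\Gamma$, a finite generating set $\cX$, and an element
$t\in\cX^{\pm1}$ with $\chi(t)>0$. For any $\gamma\in\Gamma$, the vertices $\gamma t^n$ with $n$
large lie in a single component of $\Cay(\Gamma;\cX)_\chi$, which we call $c(\gamma)$. If
$\gamma\in\Gamma_\chi$, this is the component that contains $\gamma$. The set
\[ K=\{s\in\Gamma \mid c(\gamma s)=c(\gamma)\text{ for all }\gamma\in\Gamma\} \]
is a subgroup and contains $t$. If $K=\Gamma$, then $c$ is constant, and so
$[\chi]\in\Sigma^1(\Gamma)$.

\begin{lemma}\label{lemK}
\begin{enumerate}
\item[(i)] If $u\in K$ lives and $s^{-1}us\in K$, then $s\in K$. In particular, $K$ contains the
centralizer of each of its living elements.
\item[(ii)] If a subgroup $P$ contains $t$, is generated by part of $\cX$, and satisfies
$[\chi|_P]\in\Sigma^1(P)$, then $P\leq K$.
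\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume $\chi(u)>0$. Fix $\gamma\in\Gamma$ and a word for $s$. For large $n$, the path
that spells this word from $\gamma u^n$ stays in $\Gamma_\chi$. Hence
\[ c(\gamma s)=c\big(\gamma s(s^{-1}us)^n\big)=c(\gamma u^ns)=c(\gamma u^n)=c(\gamma). \]

(ii) Let $p\in P$ and $\gamma\in\Gamma$. For large $n$, both $\gamma pt^n$ and $\gamma t^n$ lie
in $\gamma P\cap\Gamma_\chi$. By \eqref{path} they are in the same component, that is,
$c(\gamma p)=c(\gamma)$.
\end{proof}

Now let $\Gamma=H\wr_XG$ be finitely generated. Choose representatives $x_1,\dots,x_k$ for the
orbits in $X$; any given point can serve as $x_1$. We use the generating set
$\cX=Z\cup Y_1\cup\dots\cup Y_k$, where $Z$ generates $G$ and $Y_i$ generates $H_{x_i}$. For a
vertex $mg$, with $m\in M$ and $g\in G$, we call $g$ its \emph{position} and the $x$-coordinate
of $m$ the state of the \emph{lamp} $x$. A $Z$-edge changes only the position. An edge with label
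$y\in Y_i^{\pm1}$ at position $g$ changes only the lamp $g\cdot x_i$, which it multiplies by
$gyg^{-1}$.

\begin{proof}[Proof of Theorem \ref{thmA}]
\emph{Part (1), sufficiency.} Take $t\in Z^{\pm1}$. Then $G\leq K$ by (ii). Each $H_x$
centralizes a living element of $G_x$, so $H_x\leq K$ by (i). Thus $K=\Gamma$.

\emph{Part (2), sufficiency.} Take $x=x_1$ in $T$, chosen as in (b) if (b) holds, and take
$t\in Y_1^{\pm1}$. By (i), $H_y\leq K$ for all $y\neq x$. Each of the three conditions gives
$H_x\leq K$ as well:
\begin{itemize}
\item Under (a), $H_x$ centralizes a living element of another $H_y$, and (i) applies.
\item Under (b), (ii) applies.
\item Under (c) we may assume that (a) fails. Then $T=\{x\}$, so $G$ fixes $x$ and commutes with
$H_x$. Applying (i) twice gives first $G\leq K$ and then $H_x\leq K$.
\end{itemize}
Therefore $M\leq K$. Since $s^{-1}ts\in M$ for every $s\in\Gamma$, (i) gives $K=\Gamma$.

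\emph{Part (1), necessity.} The projection $\Gamma\to G$ preserves heights and sends each edge to
an edge or a vertex. It maps the connected graph $\Cay(\Gamma;\cX)_\chi$ onto $\Cay(G;Z)_\chi$,
so $[\chi|_G]\in\Sigma^1(G)$.

Suppose that $\chi(G_x)=0$, with $x=x_1$, and pick $g\in G$ with $\chi(g)<0$. The lamp $g\cdot x$
can be changed only from positions in $gG_x$, and all of these have negative height. So the state
of this lamp is constant on $\Cay(\Gamma;\cX)_\chi$. This is absurd, as
$1\neq H_{g\cdot x}\subseteq\Gamma_\chi$.

\emph{Part (2), necessity.} If (a) and (c) fail, then $T$ is a single point $x=x_1$, which $G$
fixes. The state of the lamp $x$ is then a height-preserving homomorphism $\Gamma\to H_x$ that
kills the generators outside $Y_1$. It maps $\Cay(\Gamma;\cX)_\chi$ onto $\Cay(H_x;Y_1)_\chi$, so
the latter is connected and (b) holds.
\end{proof}

\section{The $\Sigma^2$-invariant and group extensions}\label{sigma2}

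In dimension $2$ we replace the set of components by the universal cover. The construction below
is modeled on near actions \cite{Near}, with ``outside a finite set'' replaced by ``above some
height''.

Let $\Gamma$ be any group with a finite presentation $\langle\cX\mid\mathcal{R}\rangle$, and
suppose that $[\chi]\in\Sigma^1(\Gamma)$. Identify the vertex set of the universal cover of
$\cC_0$, fiber by fiber, with $B\times\Gamma_\chi$ for a suitable set $B$. Put
$\Omega=B\times\Gamma$ and give $(b,\gamma)$ the height $\chi(\gamma)$.

Permutations of $\Omega$ will act on the right. A permutation \emph{covers} $s\in\Gamma$ if it
maps $B\times\{\gamma\}$ onto $B\times\{\gamma s\}$ for all $\gamma$. Let $W$ be the group of
permutations that cover some element, and let $\pi:W\to\Gamma$ be the resulting homomorphism. The
elements of $W$ that fix all points above some height form a normal subgroup $V\leq\ker\pi$.

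For $s\in\cX$ we define $w_s\in W$ covering $s$. If $\gamma,\gamma s\in\Gamma_\chi$, it moves the
points of $B\times\{\gamma\}$ along the lifts of the edge labeled $s$. For the other $\gamma$ we
choose any bijection $B\times\{\gamma\}\to B\times\{\gamma s\}$. A relator read from a high
enough vertex bounds a cell of $\cC_0$, so its lifts are closed. Hence the $w_s$ satisfy the
relations $\mathcal{R}$ modulo $V$. The group $E$ generated by $V$ and the $w_s$ is therefore an
extension
\[ 1\to V\to E\xrightarrow{\ \pi\ }\Gamma\to1. \]
A \emph{section} over a subgroup $P\leq\Gamma$ is a homomorphism $\sigma:P\to E$ with
$\pi\sigma=\mathrm{id}_P$.

\begin{lemma}\label{split}
If there is a section over $\Gamma$, then $[\chi]\in\Sigma^2(\Gamma)$.
\end{lemma}

\begin{proof}
A section $\sigma$ satisfies $\sigma(s)\in w_sV$ for $s\in\cX$. So there is $r'\geq0$ such that,
for all $s\in\cX^{\pm1}$, the permutation $\sigma(s)$ moves each point of height at least $r'$
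along the lifted edge labeled $s$. The label of a loop in $\cC_{r'}$ is sent to $1$ by $\sigma$,
so the loop lifts to a closed path. It is thus null-homotopic in $\cC_0$, and Theorem
\ref{essential} applies.
\end{proof}

The next lemma corresponds to the invertibility of $1-t$ in the Novikov ring. The formula in its
proof is the familiar one for wave operators.

\begin{lemma}\label{conj}
Let $t\in\Gamma$ live and let $e\in E$ cover $t$. Every $e'\in E$ that covers $t$ is conjugate to
$e$ by an element of $V$. Moreover, $\pi$ restricts to an isomorphism of centralizers
$C_E(e)\to C_\Gamma(t)$.
\end{lemma}

\begin{proof}
We may assume $\chi(t)>0$. The permutations $e$ and $e'$ agree on all points of height at least
some $r$. For $\omega\in\Omega$, the point $\omega e^n(e')^{-n}$ therefore stops depending on $n$
once $\omega e^n$ has height at least $r$. Call its final value $\omega v$. On each fiber, $v$
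agrees with a single $e^n(e')^{-n}$, so it permutes that fiber. It fixes the points of height at
least $r$. Thus $v\in V$, and $ev=ve'$ by construction.

If $v\in V$ commutes with $e$, then $\omega v=\omega e^nve^{-n}=\omega$ for large $n$. So $\pi$
is injective on $C_E(e)$. If $f\in E$ covers an element of $C_\Gamma(t)$, then $f^{-1}ef$ covers
$t$ and so equals $v^{-1}ev$ for some $v\in V$. Then $fv^{-1}\in C_E(e)$, which proves
surjectivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Theorem \ref{thmA} we have $[\chi]\in\Sigma^1(\Gamma)$, so $E$ is defined. Choose distinct
points $a_1,a_2,a_3\in T$ and living elements $t_i\in H_{a_i}$. Let $e_1\in E$ cover $t_1$, and
let $e_2,e_3\in C_E(e_1)$ cover $t_2,t_3$. By Lemma \ref{conj} the $e_i$ commute with each other,
and $\pi$ has inverses $\sigma_i:C_\Gamma(t_i)\to C_E(e_i)$. Note that $\sigma_i(t_j)=e_j$. If
$s$ commutes with both $t_i$ and $t_j$, then $\sigma_i(s)$ commutes with $e_j$, and so
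$\sigma_i(s)=\sigma_j(s)$.

We may thus define $\sigma$ on $H_x$ to be $\sigma_i$, for any $i$ with $a_i\neq x$. Given
$x\neq y$, one of the three indices serves for both points, so $\sigma(H_x)$ and $\sigma(H_y)$
commute. Hence $\sigma$ is a section over $M$.

Let $\sigma'$ be a section over $M$ with $\sigma'(t_1)=e_1$. For $x\neq a_1$ it maps $H_x$ into
$C_E(e_1)$, so it agrees with $\sigma$ on $H_x$. In particular $\sigma'(t_2)=e_2$, and for the
same reason $\sigma'$ agrees with $\sigma$ on $H_{a_1}$. So $\sigma'=\sigma$. By Lemma
\ref{conj}, it follows that all sections over $M$ are conjugate under $V$.

Let $N$ be the normalizer of $\sigma(M)$ in $E$. Since $M$ is normal in $\Gamma$, every conjugate
of $\sigma(M)$ is the image of a section over $M$, and hence a conjugate by an element of $V$.
Thus $E=NV$. If $v\in N\cap V$, then $v^{-1}e_1v$ lies in $\sigma(M)$ and covers $t_1$. So it
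equals $e_1$, and $v=1$ by Lemma \ref{conj}. Therefore $\pi:N\to\Gamma$ is an isomorphism, and
Lemma \ref{split} finishes the proof.
\end{proof}

\section{$\Sigma^2$ for characters that vanish on $M$}\label{vanish}

We need one more property of the extension $E$.

\begin{lemma}\label{unique}
Let $P\leq\Gamma$ be finitely generated with $[\chi|_P]\in\Sigma^1(P)$. Two sections
$\sigma,\sigma'$ over $P$ that agree on a living element $u$ are equal.
\end{lemma}

\begin{proof}
Assume $\chi(u)>0$. Choose $r$ such that $\sigma(s)$ and $\sigma'(s)$ agree on the points of
height at least $r$, whenever $s$ or $s^{-1}$ belongs to a fixed finite generating set of $P$.
Let $p\in P$ and $\omega\in B\times\{\gamma\}$. For large $n$, \eqref{path} gives a path of
height at least $r$ from $\gamma u^n$ to $\gamma pu^n$. Applying its labels one at a time to the
point $\omega\sigma(u^n)=\omega\sigma'(u^n)$, we get $\omega\sigma(pu^n)=\omega\sigma'(pu^n)$.
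Hence $\omega\sigma(p)=\omega\sigma'(p)$.
\end{proof}

From now on $\Gamma=H\wr_XG$ is finitely presented and $\chi|_M=0$. The following two
propositions together prove Theorem \ref{thmC}.

\begin{prop}
Conditions (1)--(3) of Theorem \ref{thmC} imply that $[\chi]\in\Sigma^2(\Gamma)$.
\end{prop}

\begin{proof}
Theorem \ref{thmA} gives $[\chi]\in\Sigma^1(\Gamma)$. By (1), $G$ has a finite presentation, on
generators $Z$, whose Cayley complex $\cD$ has $\cD_0$ $1$-connected. Extend it to a finite
presentation of $\Gamma$. The subcomplexes $m\cD_0$ of $\cC_0$, for $m\in M$, are disjoint, and
the universal cover of $\cC_0$ is trivial over each of them. In the construction of $E$ we can
therefore arrange that the lifts of $Z$-edges preserve the $B$-coordinate. Then
$(b,\gamma)\sigma(g)=(b,\gamma g)$ defines a section $\sigma$ over $G$.

For $x\in X$, choose a living $u\in G_x$. Lemma \ref{conj} provides a section
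$\sigma_x:H_x\to C_E(\sigma(u))$. For $h\in H_x$, conjugating $\sigma|_{G_x}$ by $\sigma_x(h)$
gives a section over $G_x$ that agrees with $\sigma$ on $u$. By (2) and Lemma \ref{unique}, it
equals $\sigma|_{G_x}$. So $\sigma_x(h)$ covers $h$ and centralizes $\sigma(G_x)$, and by Lemma
\ref{conj} it is the only element of $E$ that does so. This characterization shows that
\[ \sigma(g)\sigma_x(h)\sigma(g)^{-1}=\sigma_{g\cdot x}(ghg^{-1})\qquad(g\in G). \]
For $x\neq y$, (3) gives a living $u'\in G_{(x,y)}$. Both $\sigma_x(H_x)$ and $\sigma_y(H_y)$ lie
in $C_E(\sigma(u'))$, where $\pi$ is injective, so they commute. Thus $\sigma$ and the $\sigma_x$
combine to a section over $\Gamma$, and Lemma \ref{split} applies.
\end{proof}

For the converse we record some of the changes that a loop makes to the lamps. This is in the
spirit of Cornulier's proof of the necessary conditions for finite presentability
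\cite{Cornulier}. Free products of copies of $H$ are also used for condition (3) in
\cite[Section 8]{Mendonca}.

\begin{prop}
If $[\chi]\in\Sigma^2(\Gamma)$, then conditions (1)--(3) of Theorem \ref{thmC} hold.
\end{prop}

\begin{proof}
By Theorem \ref{thmA}, $[\chi|_G]\in\Sigma^1(G)$ and $\chi(G_x)\neq0$ for all $x$. We use the
generators of Section \ref{sigma1}, with $1\notin Y_i$. As in \cite{Cornulier}, $\Gamma$ is
defined by the relators
\begin{itemize}
\item[(R1)] those of $G$ and those of the groups $H_{x_i}$;
\item[(R2)] $[z,y]$, for $y\in Y_i$ and $z\in G_{x_i}$;
\item[(R3)] $[zyz^{-1},y']$, for $y\in Y_j$, $y'\in Y_i$ and $z\in G$ with $z\cdot x_j\neq x_i$.
\end{itemize}
Finitely many of these suffice, since $\Gamma$ is finitely presented. Enlarging $Z$ and the
presentation of $G$, we may assume that each $z$ that occurs is a letter of $Z$, and that
$Z\cap G_{x_i}$ generates $G_{x_i}$. Let $\cC$ and $\cD\subseteq\cC$ be the resulting Cayley
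complexes of $\Gamma$ and $G$.

(1) Deleting the letters in the $Y_i$ turns every relator into a relator of $G$ or a freely
trivial word. So the projection $\Gamma\to G$ induces retractions $\cC_r\to\cD_r$, and Theorem
\ref{essential} gives $[\chi|_G]\in\Sigma^2(G)$.

(2) Let $x=x_1$ and suppose that $\Cay(G_x;Z\cap G_x)_\chi$ has distinct components $\Delta$ and
$\Delta'$. For an edge path in $\cC$, let $\rho\in H_x$ be the ordered product of the labels of
those of its $Y_1$-edges whose position is in $\Delta$. Then $\rho=1$ on the boundary of every
$2$-cell of $\cC_0$:
\begin{itemize}
\item In a cell of type (R1), either all edges are counted or none is.
\item In a cell of type (R2) with $i=1$, the two $Y_1$-edges have inverse labels. Their positions
have non-negative height and differ by a letter of $Z\cap G_x$, so both are counted or neither
is. If $i\neq1$, no edge is counted.
\item A cell of type (R3) changes two different lamps, each by a pair of edges with inverse
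labels and a common position. Only a pair that changes the lamp $x$ can be counted.
\end{itemize}
Hence $\rho=1$ on every loop that is null-homotopic in $\cC_0$.

Let $r'\geq0$. Following a living generator of $G_x$, we find $g\in\Delta$ and $g'\in\Delta'$ of
height at least $r'$. By \eqref{path} they are joined by a path in $\cD_{r'}$, whose label $w$
represents an element of $G_x$. For $y\in Y_1$, the word $ywy^{-1}w^{-1}$ read from $g$ is a loop
in $\cC_{r'}$ with $\rho=y\neq1$. This contradicts Theorem \ref{essential}.

(3) Suppose that $\chi(G_{(x,x')})=0$; then $x\neq x'$. For an edge path, let $\rho$ now be the
ordered product, in the free product $H_x*H_{x'}$, of the elements by which its edges multiply
the lamps $x$ and $x'$. Then $\rho=1$ on the boundary of every $2$-cell, except for the cells of
type (R3) whose two lamps are $x$ and $x'$. For each relator, the positions of the base points of
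these exceptional cells form at most two cosets $G_{(x,x')}g$, and $\chi$ is constant on each of
them. So for some $r$ there is no exceptional cell in $\cC_r$, and $\rho=1$ on every loop that is
null-homotopic in $\cC_r$.

Let $r'\geq r$. As $\chi$ is non-zero on $G_x$ and on $G_{x'}$, there are $g,g'\in G$ of height
at least $r'$ with $g\cdot x_i=x$ and $g'\cdot x_j=x'$ for suitable $i,j$. Join $g$ to $g'$ in
$\cD_{r'}$ by a path with label $w$, and take $y\in Y_i$ and $y'\in Y_j$. The word
$[y,wy'w^{-1}]$ read from $g$ is a loop in $\cC_{r'}$. Its value under $\rho$ is the commutator
of a non-trivial element of $H_x$ with a non-trivial element of $H_{x'}$, which is non-trivial in
the free product. This again contradicts Theorem \ref{essential}.
\end{proof}

\end{document}
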